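# An elementary proof of the existence of the shape space figure‑8 orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that the planar three-body problem with two equal masses and potential $1/r^\alpha$ has a zero angular momentum periodic solution with syzygy sequence 2313. His theorem holds for $1<\alpha<2$, and for $\alpha=1$ under a hypothesis on the action of the Schubart orbit. We give a short, self-contained proof of the whole theorem. Collisions are excluded by explicit modifications of $H^1$ paths, without blow-up, collision asymptotics, central configurations or Marchal's lemma.

## 1. Introduction

### The theorem

Let $m_1=m_2=m>0$, $m_3>0$, $M=2m+m_3$ and $1\le\alpha<2$. On $\mathcal X=\{x\in\mathbb C^3:\sum m_jx_j=0\}$ consider

$$
m_j\ddot x_j=\frac{\partial U}{\partial x_j},\qquad U=\sum_{j<k}\frac{m_jm_k}{\alpha|x_j-x_k|^\alpha}. \tag{1}
$$

Fix $T>0$; the period will be $4T$. The action of $x\in H^1([0,T],\mathcal X)$ is

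$$
A(x)=\int_0^T L\,dt,\qquad L=K+U,\qquad K=\tfrac12\sum m_j|\dot x_j|^2 .
$$

Let $\Gamma$ be the set of $x\in H^1([0,T],\mathcal X)$ with

$$
x(0)\in\mathbb R^3,\qquad x_1(0)\le x_2(0)\le x_3(0),\qquad x_3(T)=0 .
$$

Let $\Omega$ be the weak closure of the set of collision-free paths in $\Gamma$. Since $\Gamma$ is weakly closed, $\Omega\subset\Gamma$. Write $\sigma(x_1,x_2,x_3)=(-x_2,-x_1,-x_3)$. Both $\sigma$ and complex conjugation are symmetries of (1).

**Theorem** (Yu [11, Theorem 1.1]). *If $1<\alpha<2$, then (1) has a collision-free $4T$-periodic $C^2$ solution $x$ with zero angular momentum and the following properties.*

- **(i)** *$x(0)$ and $x(2T)$ are real, with $x_1(0)<x_2(0)<x_3(0)$ and $x_3(2T)<x_1(2T)<x_2(2T)$.*
- **(ii)** *At $t=T$ and $t=3T$ the configuration is the Euler configuration $x_3=0$, $x_1=-x_2$.*
- **(iii)** *In $[0,4T)$ the bodies are collinear exactly at $t=0,T,2T,3T$.*
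- **(iv)** *$x(t)=\sigma x(2T-t)=\overline{x(4T-t)}$ for all $t$.*

*The same holds for $\alpha=1$ provided that, for a Schubart solution $x^*$,*

$$
A(x^*)>\inf_\Omega A. \tag{2}
$$

As in [11], a *Schubart solution* is a $4T$-periodic collision solution $x^*$ on the real line that satisfies (iv) and the following conditions:

- $x_1^*(0)<0<x_2^*(0)=x_3^*(0)$, and the non-colliding body is at rest: $\dot x_1^*(0)=0$;
- on $(0,T)$ we have $x_1^*<x_3^*<x_2^*$, with $x_1^*,x_2^*$ increasing and $x_3^*$ decreasing.

### Previous work

Montgomery [7] proposed this orbit and this variational problem. The difficulty is to exclude collisions, especially at $t=0$, where the order of the bodies is prescribed.

Yu's proof [11] is the only one I know. It treats binary and triple collisions separately, at interior times and at each endpoint. It relies on:

- the isolation of collision times, Sundman's estimates, and the limiting direction of a binary collision;
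- Siegel's theorem on triple collision and a case analysis of central configurations;
- the blow-up theorems of Ferrario and Terracini [4];
- a separately proved comparison theorem for Kepler-type arcs that turn through angles up to $2\pi$;
- Venturelli's variational construction of the Schubart orbit [10].

For three equal masses and $\alpha=1$, Kuang, Ouyang, Xie and Yan [5] proved an analogous "collision-free or Schubart" alternative with an isosceles endpoint. They use a reflection argument in Jacobi coordinates, developed further by Kuang and Yan [6], but they also need Marchal's lemma and blow-up. The recent work of Chen and Yu [3] on such boundary collisions in the restricted problem likewise uses Sundman's estimates and blow-up.

### What is new

The statement is Yu's. The contribution is a proof that uses none of the results above. Its prerequisites are basic facts about $H^1$ on an interval, the first variation formula, and uniqueness for ordinary differential equations.

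1. *Folding* makes all four Jacobi coordinates of a minimizer nonnegative.
2. One explicit *push* then excludes all collisions except a 2–3 collision at $t=0$ and a triple collision at $t=T$.
3. In both remaining cases, *straightening* by arclength produces a collinear minimizer.
4. For $\alpha>1$, a *shortcut* along one line segment lowers the action of this path. For $\alpha=1$, convexity shows that its existence contradicts (2).

Folding, and its use in proving (iii), are taken from [5, 6]. Displacing bodies in a direction that increases all distances goes back to Montgomery [7], and Yu [12] combined such displacements with monotonicity constraints. The splitting (3) of the action into pairs is standard; see [2]. The cone geometry behind the shortcut is classical; see [1, 8, 9]. Everything we use from these sources is proved below.

To my knowledge, the straightening lemma is new, as is the way the push and the shortcut are applied directly to paths of finite action. We never need to know that a minimizer with collisions solves (1), or that its collisions are isolated. As in [11], we do not decide whether (2) holds.

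## 2. Coordinates and a folded minimizer

The three *sides* of the triangle are

$$
u=x_2-x_3,\qquad v=x_3-x_1,\qquad u+v=x_2-x_1 .
$$

The pair $(u,v)$ gives linear coordinates on $\mathcal X$. Lagrange's identity $2MK=\sum_{j<k}m_jm_k|\dot x_j-\dot x_k|^2$ gives

$$
L=mm_3\,\ell(u)+mm_3\,\ell(v)+m^2\,\ell(u+v),\qquad \ell(z)=\frac{|\dot z|^2}{2M}+\frac1{\alpha|z|^\alpha}. \tag{3}
$$

Define real Jacobi coordinates $a,b,c,d$ by

$$
a+ib=v+u,\qquad c-id=v-u=\frac Mm x_3 .
$$

Then

$$
2u=(a-c)+i(b+d),\qquad 2v=(a+c)+i(b-d), \tag{4}
$$

$$
K=\frac m4(\dot a^2+\dot b^2)+\frac{mm_3}{4M}(\dot c^2+\dot d^2). \tag{5}
$$

The conditions defining $\Gamma$ become

$$
b(0)=d(0)=0,\qquad 0\le a(0)\le c(0),\qquad c(T)=d(T)=0. \tag{6}
$$

In particular, paths in $\Gamma$ satisfy $|u(0)|\le|v(0)|$ and $u(T)=v(T)$.

**Lemma 1 (folding).** *$A$ has a minimizer on $\Gamma$, of finite action, with $a,b,c,d\ge0$ on $[0,T]$.*

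*Proof.* The path $u=-e^{i\pi t/T}$, $v=2-t/T$ lies in $\Gamma$ and has no collision, so the infimum is finite. A bound on $A$ bounds $\dot a,\dot b,\dot c,\dot d$ in $L^2$. By (6) it then bounds $b,c,d$, and hence $a$, uniformly. So a minimizing sequence has a subsequence converging uniformly and weakly in $H^1$ to a path in $\Gamma$. This path is a minimizer, by weak lower semicontinuity of $\int K$ and Fatou's lemma for $\int U$.

Replace $(a,b,c,d)$ by $(|a|,|b|,|c|,|d|)$. This preserves (6), $|u+v|$ and, almost everywhere, $K$. By (4),

$$
4|u|^2=S-2P,\qquad 4|v|^2=S+2P,
$$

where $S=a^2+b^2+c^2+d^2$ and $P=ac-bd$. For fixed $S$, the sum $|u|^{-\alpha}+|v|^{-\alpha}$ is an even convex function of $P$, so it is nondecreasing in $|P|$. The replacement preserves $S$, and it does not increase $|P|$ because $\big||ac|-|bd|\big|\le|ac-bd|$. Hence the new path is also a minimizer. ∎

## 3. Excluding collisions

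**Lemma 2 (pushing).** *If the minimizer of Lemma 1 has a collision, then $u(0)=0$ or $u(T)=0$.*

*Proof.* For $0<\varepsilon\le1$ put

$$
u_\varepsilon=u+i\varepsilon\,t(T-t),\qquad v_\varepsilon=v+\varepsilon(T-t).
$$

This path lies in $\Gamma$, and its kinetic integral exceeds that of $x$ by at most $C\varepsilon$. Each side $z=u,\ v,\ u+v$ is replaced by $z+\varepsilon h$, where respectively

$$
h=it(T-t),\qquad T-t,\qquad (1+it)(T-t).
$$

Since $a,b,c,d\ge0$, we have $\operatorname{Im}u\ge0$ and $\operatorname{Re}v\ge0$, and $u+v$ lies in the closed first quadrant. Thus $\operatorname{Re}(z\bar h)\ge0$ in all three cases, and

$$
|z+\varepsilon h|^2\ge|z|^2+\varepsilon^2|h|^2 .
$$

So no term of $U$ increases at any time.

Suppose that $z(t_0)=0$ and $h(t_0)\ne0$ for one of the sides. Then $t_0<T$. For small $\varepsilon$ let $J=[t_0,t_0+\varepsilon^2]$ and $\eta=\|\dot z\|_{L^2(J)}$. By Cauchy–Schwarz, $|z|\le\varepsilon\eta$ on $J$; in particular $\eta>0$, since the action is finite. Also $|z+\varepsilon h|\ge\varepsilon|h(t_0)|/2$ on $J$. Therefore

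$$
\frac1\varepsilon\int_J\big(|z|^{-\alpha}-|z+\varepsilon h|^{-\alpha}\big)\,dt\ \ge\ \varepsilon^{1-\alpha}\big(\eta^{-\alpha}-2^\alpha|h(t_0)|^{-\alpha}\big).
$$

As $\varepsilon\to0$ we have $\eta\to0$, so the right side tends to $+\infty$ because $\alpha\ge1$. The decrease of $\int U$ then exceeds $C\varepsilon$, contradicting minimality.

Hence a side can vanish only where its $h$ vanishes. This leaves $u(0)=0$ or a collision at $t=T$. Since $u(T)=v(T)$, any collision at $T$ forces $u(T)=0$. ∎

Call a path in $\Gamma$ *straight* if it has finite action, $u$ and $v$ are real, and

$$
u(0)=0,\qquad u>0\ \text{ on }(0,T],\qquad v>0\ \text{ on }[0,T].
$$

**Lemma 3 (straightening).** *If $x\in\Gamma$ has finite action and $u(0)=0$ or $u(T)=0$, then there is a straight path $\tilde x$ with $A(\tilde x)\le A(x)$.*

*Proof.* If $u(T)=0$, then $v(T)=0$ too, and we replace $(u(t),v(t))$ by $(v(T-t),u(T-t))$. The new pair need not lie in $\Gamma$, but by (3) it has the same action. In either case we now have a pair with

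$$
u(0)=0,\qquad |v(T)|\le|u(T)| .
$$

Define $\tilde x$ by

$$
\tilde u(t)=\int_0^t|\dot u|\,ds,\qquad \tilde v(t)=\tilde u(T)+\int_t^T|\dot v|\,ds .
$$

Then $\tilde u(0)=0\le\tilde v(0)$ and $\tilde u(T)=\tilde v(T)$, so $\tilde x\in\Gamma$. No side has become shorter:

$$
\tilde u\ge|u|,\qquad \tilde v\ge|v(T)|+\int_t^T|\dot v|\,ds\ge|v|,\qquad \tilde u+\tilde v\ge|u+v| .
$$

No side moves faster:

$$
|\dot{\tilde u}|=|\dot u|,\qquad |\dot{\tilde v}|=|\dot v|,\qquad |\dot{\tilde u}+\dot{\tilde v}|=\big||\dot u|-|\dot v|\big|\le|\dot u+\dot v| .
$$

By (3), $A(\tilde x)\le A(x)<\infty$. In particular the nondecreasing function $\tilde u$ cannot vanish on an interval. So $\tilde u>0$ on $(0,T]$, and $\tilde v\ge\tilde u(T)>0$. ∎

To study straight paths we use $(u,x_1)$ as linear coordinates on $\mathcal X$. The center of mass of bodies 2 and 3 is $-mx_1/(m+m_3)$, so

$$
K=\frac\mu2|\dot u|^2+\frac\nu2|\dot x_1|^2,\qquad \mu=\frac{mm_3}{m+m_3},\quad \nu=\frac{mM}{m+m_3}. \tag{7}
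$$

**Lemma 4 (shortcut).** *If $1<\alpha<2$, no straight path minimizes $A$ on $\Gamma$.*

*Proof.* Let $x$ be straight. With $k=mm_3/\alpha$, write

$$
L=L_0+\frac\nu2|\dot x_1|^2+R,\qquad L_0=\frac\mu2|\dot u|^2+k|u|^{-\alpha}.
$$

Here $R$ consists of the two potential terms involving body 1. It is positive, and it is bounded near the configuration $x(0)$.

Put $\beta=1-\alpha/2$ and $\theta=\pi\beta$. The assumption $1<\alpha<2$ says exactly that $0<\theta<\pi/2$. The map

$$
u\longmapsto w=\frac{\sqrt{2\mu k}}{\beta}\,u^\beta
$$

takes the closed upper half-plane bijectively onto the sector $0\le\arg w\le\theta$. It takes the negative real axis onto the ray $\arg w=\theta$. By the arithmetic–geometric mean inequality,

$$
L_0\ge\sqrt{2\mu k}\,|u|^{-\alpha/2}|\dot u|=|\dot w|, \tag{8}
$$

with equality when the two terms of $L_0$ are equal.

*The old arc.* For small $\delta>0$ let $B=\int_0^\delta L_0\,dt$ along $x$, and let $w_0>0$ be the image of $u(\delta)$. By (8), $B\ge w_0$. Also $B\to0$ as $\delta\to0$.

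*The new arc.* Drop the perpendicular from $w_0$ to the ray $\arg w=\theta$. Since $\theta<\pi/2$, its foot is the nonzero point $w_0\cos\theta\,e^{i\theta}$ of that ray. The perpendicular segment has length $w_0\sin\theta$ and lies in the part $0<|w|\le w_0$ of the sector. Its preimage is a smooth arc in $0<|u|\le u(\delta)$, running from a negative real number to $u(\delta)$. Traverse this arc at the speed that gives equality in (8). This takes a finite time $\delta'$, and along it

$$
\int L_0\,dt=w_0\sin\theta\le B\sin\theta .
$$

*The durations are negligible.* Let $r=\max_{[0,\delta]}u$. On both arcs $L_0\ge kr^{-\alpha}$ and $\int L_0\,dt\le B$. Hence

$$
\delta,\ \delta'\ \le\ r^\alpha B/k=o(B)\qquad(\delta\to0). \tag{9}
$$

*The comparison path.* Replace $x|_{[0,\delta]}$ by the motion in which $u$ follows the new arc while $x_1$ stays at $x_1(\delta)$. This piece ends at $x(\delta)$, and it is uniformly close to $x(0)$ for small $\delta$. Its initial configuration is real. There $x_2<x_3$ because $u<0$, and $x_1<x_2$ by closeness to $x(0)$.

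On the new piece $\dot x_1=0$ and $R$ is bounded independently of $\delta$. So the spliced path has action at most

$$
A(x)-(1-\sin\theta)B+O(\delta'),
$$

and its duration is $T'=T-\delta+\delta'$. Reparametrize it affinely over $[0,T]$. This multiplies $\int K$ by $T'/T$ and $\int U$ by $T/T'$, and both factors are $1+o(B)$ by (9). We obtain $y\in\Gamma$ with

$$
A(y)\le A(x)-(1-\sin\theta)B+o(B).
$$

Thus $A(y)<A(x)$ for small $\delta$. ∎

**Lemma 5 (convexity).** *If $\alpha=1$, then $A(y)\ge A(x^*)$ for every straight path $y$ and every Schubart solution $x^*$.*

*Proof.* By (iv), $x_3^*(T)=0$ and $-x_1^*(T)=x_2^*(T)>0$. So there is no collision at $T$, and differentiating (iv) gives $\dot x_1^*(T)=\dot x_2^*(T)$. The force on body 1 is bounded on $(0,T]$, so $\dot x_1^*(t)=O(t)$. Monotonicity and conservation of energy on $(0,T]$ give $0\le\dot u^*\le C(u^*)^{-1/2}$. Hence $\int_0^T(\dot u^*)^2\,dt\le2C\sqrt{u^*(T)}$. Thus $K$, and by conservation of energy also $U$, is integrable along $x^*$.

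Put $h=y-x^*$ and, using (7),

$$
p=\sum m_j\dot x_j^*h_j=\mu\,\dot u^*(h_2-h_3)+\nu\,\dot x_1^*h_1 .
$$

On $(0,T]$ both paths lie in the convex set of real configurations with $x_1<x_3<x_2$. There $L$ is convex in $(x,\dot x)$. The tangent inequality and (1) give

$$
L(y,\dot y)-L(x^*,\dot x^*)\ \ge\ \sum m_j\big(\dot x_j^*\dot h_j+\ddot x_j^*h_j\big)=\dot p. \tag{10}
$$

At $T$ we have $h_3=0$ and $h_1=-h_2$, so $p(T)=0$. The $H^1$ function $h_2-h_3$ vanishes at $0$, so it is $O(\sqrt t)$. Since $\dot u^*\in L^2$ and $1/t$ is not integrable, $\sqrt{t_n}\,\dot u^*(t_n)\to0$ along some sequence $t_n\downarrow0$. Hence $p(t_n)\to0$. Integrating (10) over $[t_n,T]$ and letting $n\to\infty$ proves the lemma. ∎

## 4. Proof of the theorem

Let $x$ be the minimizer of Lemma 1.

**No collisions.** If $x$ had a collision, Lemmas 2 and 3 would give a straight minimizer $\tilde x$. For $1<\alpha<2$ this contradicts Lemma 4. For $\alpha=1$, Lemma 5 gives

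$$
A(x^*)\le A(\tilde x)=\min_\Gamma A\le\inf_\Omega A,
$$

contradicting (2). So $x$ is collision-free on $[0,T]$, and is therefore a smooth solution of (1) there.

**Periodic extension.** Now $0<a(0)<c(0)$, so the values $a(0),c(0),a(T),b(T)$ can be varied freely in (6). By (5), the first variation formula gives

$$
\dot a(0)=\dot c(0)=0,\qquad \dot a(T)=\dot b(T)=0. \tag{11}
$$

Extend the coordinates to $\mathbb R$ by reflection:

- about $t=0$, make $a,c$ even and $b,d$ odd;
- about $t=T$, make $a,b$ even and $c,d$ odd.

By (6) and (11), the extension is $C^1$ and $4T$-periodic. Conjugation sends $(a,b,c,d)$ to $(a,-b,c,-d)$, and $\sigma$ sends it to $(a,b,-c,-d)$. So the reflection rules read $x(-t)=\overline{x(t)}$ and $x(2T-t)=\sigma x(t)$, which give (iv).

Since these maps are symmetries of (1), the extension is collision-free and solves (1) off $T\mathbb Z$. Being $C^1$, it is a $C^2$ solution everywhere. Properties (i) and (ii) follow from the definition of $\Gamma$, together with $x(2T)=\sigma x(0)$ and $x(3T)=\overline{x(T)}$.

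**Angular momentum.** At time $T$ we have $x_3=0$ and $x_1=-x_2$, and (11) gives $\dot x_1=\dot x_2$. So the conserved angular momentum equals $m(x_1+x_2)\wedge\dot x_1=0$.

**Collinear configurations.** The bodies are collinear at $0,T,2T,3T$ by (i) and (ii). By (iv), it remains to exclude a collinear configuration at a time $t_0\in(0,T)$.

Collinearity means that $a+ib$ and $c-id$ are linearly dependent over $\mathbb R$, that is, $ad+bc=0$. All four coordinates are nonnegative, so $ad=bc=0$ at $t_0$. As $a=b=0$ is a collision, $x(t_0)$ lies in one of the planes

$$
\{a=c=0\},\qquad\{c=d=0\},\qquad\{b=d=0\}.
$$

The two vanishing coordinates have an interior minimum at $t_0$, so $\dot x(t_0)$ lies in the same plane. These planes are the fixed sets of the symmetries $x\mapsto-\bar x$, $x\mapsto\sigma x$ and $x\mapsto\bar x$. By uniqueness for (1), $x$ stays in that plane for all time.

The first two planes are impossible because $c(0)>0$. In the third, $2u=a-c$ is real, negative at $0$ and positive at $T$, so it vanishes in between. That would be a collision. This proves (iii) and completes the proof. ∎
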